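# Five states suffice for the firing squad synchronization problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 1987 the smallest known solutions of the firing squad synchronization problem have had six states, even with no restriction on the firing time. Rules with fewer states were known only for special lengths. We give a five-state rule that synchronizes the line of every length $n\ge2$, in $3n+O(\log n)$ steps. The rule is left–right symmetric. It also synchronizes every ring and, from a corner, every rectangular array of any dimension. The proof can be checked by hand.

## 1. Introduction

### The problem

We use the standard model, as in [4]. A finite set $S$ of states contains a quiescent state $Q$, a general state $G$ and a firing state $F$, all distinct. The firing state is counted in $|S|$. The border symbol $*\notin S$ is not counted.

A *rule* $\delta$ gives the next state $\delta(x,y,z)$ of a cell in state $y$ whose left and right neighbours are in states $x$ and $z$. A missing neighbour is read as $*$. The rule must satisfy
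$$\delta(Q,Q,Q)=\delta(Q,Q,*)=\delta(*,Q,Q)=Q .$$

The *line of length $n$* starts at time $0$ in the configuration $GQ^{n-1}$. It is *synchronized at time $T$* if its configuration at time $T$ is $F^n$ and no cell is in state $F$ earlier. A *solution* is a rule that synchronizes the line of every length $n\ge2$. Every solution needs $T\ge 2n-2$, and it is *minimal-time* if equality holds for all $n$.

### Previous results

**Solutions for all lengths.** Waksman [16] gave a solution with 16 states, Balzer [1] one with 8, and Mazoyer [5] one with 6. These are minimal-time. Allowing more time has not lowered the count: the smallest slower solutions, by Settle and Simon [9], Umeo, Maeda and Hongyo [12], and Yunès [17], also have six states. Six is likewise the smallest number reported for rings [2, 15] and for rectangular arrays [11].

**Fewer than six states.** Only partial solutions were known.

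- Umeo and Yanagihara [14] gave a five-state rule that synchronizes the lengths $n=2^k$ in $3n-3$ steps. They present it as a partial answer to the "long-standing, famous open problem" of whether a five-state protocol exists.
- Four-state rules exist for lines [18] and rings [13] of length $2^k$.
- Giam [4] recently gave five-state rules that synchronize the lengths $2,\dots,14$ in minimal time.

**Lower bounds.** There is no three-state solution, whatever the firing time, for lines ([8]; see the survey [3]) or for rings [2]. There is no four-state *minimal-time* solution for lines [1, 7]; a certified proof is in [4].

### New results

Define $T(2)=4$, $T(3)=6$, $T(4)=11$ and
$$T(n)=n+\lceil n/2\rceil+1+T(\lceil n/2\rceil)\qquad(n\ge5).\tag{1}$$

**Theorem 1.** *The firing squad synchronization problem has a five-state solution. The symmetric rule of Section 2 synchronizes the line of every length $n\ge2$ at time $T(n)$, and*
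$$3n-3\le T(n)\le 3n+3\log_2 n .$$

The rule uses only a cell's own state and the *set* of its neighbours' states, so it also runs on other graphs.

**Theorem 2.** *The same five-state rule synchronizes:*

1. *every ring of $N\ge3$ cells, at time $T(\lfloor N/2\rfloor+1)$;*
2. *every $n_1\times\dots\times n_d$ array with at least two cells and the general in a corner, at time $T\big(1+\sum_i(n_i-1)\big)$;*
3. *every $n_1\times\dots\times n_d$ torus with all sides even, at time $T\big(1+\sum_i n_i/2\big)$.*

*In arrays and tori, two cells are neighbours if they differ by one step in one coordinate.*

The best known number of states therefore drops from six to five for lines, rings and rectangular arrays. Our solution is not minimal-time, and we do not decide whether a five-state minimal-time solution exists.

### The idea

The strategy is the classical halving method of McCarthy and Minsky [6]. The general emits signals of speeds $1$ and $1/3$. The fast signal reflects at the far end and meets the slow one in the middle, where one or two new generals appear. As in [12, 14], we save states by filling the region between the signals with a periodic pattern. Running a line algorithm on the distance layers of an array is the idea of [11].

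The difficulty is to fit the signals, both parities of their collision and the end of the recursion into four non-firing states. Three features of the rule make this possible.

- **There is no wall state.** Segments are kept apart by mirror symmetry alone. In all situations that occur, the rule treats a mirror through a cell and a mirror between two cells alike.
- **The collision produces a palindrome.** It is $BGB$ for odd length and $BAAB$ for even length. Two steps later these have become $G$ and $GG$.
- **States are reused.** The state $G$ is the general, the head of the fast signal and part of the slow signal. The state $B$ serves in both the slow and the reflected signal.

## 2. The rule

The states are $Q,A,B,G,F$. There is one table for each non-firing state $y$. The entry in row $x$ and column $z$ is $\delta(x,y,z)$.

```
    y = Q            y = A            y = B            y = G

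    | Q A B G        | Q A B G        | Q A B G        | Q A B G
  --+--------      --+--------      --+--------      --+--------
  Q | Q G Q G      Q | Q Q B Q      Q | B Q G B      Q | B A A B
  A | G A G A      A | Q G B B      A | Q Q Q G      A | A G A G
  B | Q G Q Q      B | B B G Q      B | G Q Q A      B | A A A A
  G | G A Q G      G | Q B Q B      G | B G A A      G | B G A F
```

An end cell behaves as if its only neighbour stood on both sides:
$$\delta(*,y,z)=\delta(z,y,*)=\delta(z,y,z).\tag{2}$$

The quiescence conditions hold. Each table is symmetric, so $\delta(x,y,z)=\delta(z,y,x)$. We write $xyz\to w$ for $\delta(x,y,z)=w$.

**The rule on a graph.** A vertex in state $y$ whose neighbours' states form the set $\{x,z\}$ moves to $\delta(x,y,z)$; here $x=z$ is allowed. This is well defined by symmetry. On lines and rings it is exactly the rule above, including (2). Sets of three or more neighbour states will never occur, and the rule may be defined arbitrarily on them.

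For illustration, here is the line of length 10, with a dot for $Q$.

```
 0  G.........        16  ....GG....
 1  BG........        17  ...GBBG...
 2  AAG.......        18  ..GAAAAG..
 3  GBAG......        19  .GABGGBAG.
 4  AG.AG.....        20  GA.GAAG.AG
 5  BAA.AG....        21  G.AABBAA.G
 6  .B.A.AG...        22  BA.B..B.AB
 7  .BG.A.AG..        23  .BGB..BGB.
 8  .BAA.A.AG.        24  .BAB..BAB.
 9  ..B.A.A.AG        25  ..G....G..
10  ..BG.A.A.G        26  .GBG..GBG.
11  ..BAA.A.AB        27  GAAAGGAAAG
12  ...B.A.AB.        28  GBGBGGBGBG
13  ...BG.AB..        29  AAAAAAAAAA
14  ...BAAB...        30  GGGGGGGGGG
15  ....BB....        31  FFFFFFFFFF
```

## 3. Folding

Let a segment have an end cell in state $y$, with inner neighbour in state $z$. If a mirror passes through the end cell, its next state is $\delta(z,y,z)$. If the mirror lies just outside it, its next state is $\delta(y,y,z)$. These agree trivially when $y=z$. For $y\ne z$, the values $\delta(z,y,z)$ and $\delta(y,y,z)$ are:

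| | $z=Q$ | $z=A$ | $z=B$ | $z=G$ |
|---|---|---|---|---|
| $y=Q$ | | **A, G** | Q, Q | G, G |
| $y=A$ | Q, Q | | **G, B** | B, B |
| $y=B$ | **B, G** | Q, Q | | A, A |
| $y=G$ | B, B | G, G | A, A | |

Hence
$$\delta(z,y,z)=\delta(y,y,z)\qquad\text{unless } yz\in\{QA,\ AB,\ BQ\}.\tag{3}$$

Call a word of length at least 2 over $\{Q,A,B,G\}$ *tame* if

- it does not begin with $QA$, $AB$ or $BQ$, and
- it does not end with $AQ$, $BA$ or $QB$.

In particular, a tame word contains no $F$. We prove the following statement by induction on $n\ge2$.

> **P($n$).** The configurations of the line of length $n$ at times $0,\dots,T(n)-1$ are tame, and its configuration at time $T(n)$ is $F^n$.

An *$m$-layering* of a graph, for $m\ge2$, is a partition of its vertices into nonempty sets $V_1,\dots,V_m$ such that:

- every edge joins two consecutive layers, or lies inside $V_1$, or lies inside $V_m$;
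- every vertex of $V_j$ has a neighbour in $V_{j-1}$ if $j>1$, and a neighbour in $V_{j+1}$ if $j<m$.

**Lemma 3 (folding).** *Assume P($m$). Start a graph that has an $m$-layering with $V_1$ in state $G$ and all other vertices in state $Q$. Then at every time $t\le T(m)$, each vertex of $V_j$ has the same state as cell $j$ of the line of length $m$. In particular, the graph is synchronized at time $T(m)$.*

*Proof.* The claim holds at time 0. Suppose it holds at a time $t<T(m)$, and let $s_1\cdots s_m$ be the configuration of the line at that time.

For $1<j<m$, a vertex of $V_j$ sees the set of states $\{s_{j-1},s_{j+1}\}$. It moves to $\delta(s_{j-1},s_j,s_{j+1})$, as cell $j$ does.

A vertex of $V_1$ sees $\{s_2\}$ or $\{s_1,s_2\}$. It moves to $\delta(s_2,s_1,s_2)$ or $\delta(s_1,s_1,s_2)$, respectively. Since $s_1\cdots s_m$ is tame, these values are equal by (3). By (2), they are the next state of cell 1.

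The same argument applies to $V_m$, with $s_m,s_{m-1}$ in place of $s_1,s_2$. ∎

## 4. Short lines

The following runs are read directly from the tables and (2).

```
 t    n=2    n=3    n=4     n=5
 0    GQ     GQQ    GQQQ    GQQQQ
 1    BG     BGQ    BGQQ    BGQQQ
 2    AA     AAG    AAGQ    AAGQQ
 3    GG     GBG    GBAG    GBAGQ
 4    FF     AAA    AGQG    AGQAG
 5           GGG    BAGB    BAAQG
 6           FFF    QQAA    QBQAB
 7                  QGQG    QBGBQ
 8                  GBGB    QBABQ
 9                  AAAA    QQGQQ
10                  GGGG
11                  FFFF
```

All the displayed words without $F$ are tame. This proves P(2), P(3) and P(4). The last column is used in the next section.

## 5. Finding the middle

**Proposition 4.** *Let $n\ge5$ and $m=\lceil n/2\rceil$. At time $n+m+1$ the line of length $n$ has the configuration*
$$Q^{m-1}\,G\,Q^{m-1}\quad\text{if $n$ is odd},\qquad Q^{m-1}\,GG\,Q^{m-1}\quad\text{if $n$ is even}.$$
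*All its configurations up to that time are tame.*

*Proof.* For $n=5$ this is the last column in Section 4. Let $n\ge6$, so that $m\ge3$, and write $c_t$ for the configuration at time $t$. We use without further mention that a cell in state $Q$ stays in $Q$ when all its neighbours are in $\{Q,B\}$.

**Step 1: the start.** The configurations $c_0,\dots,c_5$ are
$$G,\quad BG,\quad AAG,\quad GBAG,\quad AGQAG,\quad BAAQAG,$$
each padded on the right with $Q$'s to length $n$. This includes the case $n=6$, because both $GQQ\to G$ and $GQ{*}\to G$.

**Step 2: the signals.** For $t\ge5$ define a left word $L_t$, which carries the slow signal, by
$$L_{3i-1}=Q^{i-2}BAA,\qquad L_{3i}=Q^{i-1}B,\qquad L_{3i+1}=Q^{i-1}BG\qquad(i\ge2).$$
Define a right word $R_t$, which carries the fast signal and its reflection, by
$$R_t=\begin{cases}GQ^{\,n-t-1}&\text{if } t\le n-1,\\ QG&\text{if } t=n,\\ BQ^{\,t-n-1}&\text{if } t\ge n+1.\end{cases}$$
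Then $c_5=L_5\,(QA)\,R_5$.

*Claim. If $t\ge5$ and $c_t=L_t(QA)^kR_t$ with $k\ge1$, then $c_{t+1}=L_{t+1}(QA)^{k'}R_{t+1}$ for some $k'\ge0$.*

Cut $c_t$ into three blocks:
$$c_t=(L_tQ)\cdot(AQ)^{k-1}\cdot(AR_t).$$

In the middle block, each $A$ lies between two $Q$'s and each $Q$ between two $A$'s. Since $QAQ\to Q$ and $AQA\to A$, this block becomes $(QA)^{k-1}$.

The left block has the border on its left and an $A$ on its right. It evolves as follows.

| $t$ | block $L_tQ$ | image | transitions used |
|---|---|---|---|
| $3i-1$ | $Q^{i-2}BAAQ$ | $Q^{i-1}BQA=L_{t+1}QA$ | $QBA\to Q$ (or ${*}BA\to Q$), $BAA\to B$, $AAQ\to Q$, $AQA\to A$ |
| $3i$ | $Q^{i-1}BQ$ | $Q^{i-1}BG=L_{t+1}$ | $QBQ\to B$, $BQA\to G$ |
| $3i+1$ | $Q^{i-1}BGQ$ | $Q^{i-1}BAA=L_{t+1}$ | $QBG\to B$, $BGQ\to A$, $GQA\to A$ |

The right block has a $Q$ on its left and the border on its right. It evolves as follows.

| $t$ | block $AR_t$ | image | transitions used |
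|---|---|---|---|
| $\le n-2$ | $AGQ^{n-t-1}$ | $QAGQ^{n-t-2}=QA\,R_{t+1}$ | $QAG\to Q$, $AGQ\to A$, $GQQ\to G$ (or $GQ{*}\to G$) |
| $n-1$ | $AG$ | $QG=R_{t+1}$ | $QAG\to Q$, $AG{*}\to G$ |
| $n$ | $AQG$ | $QAB=QA\,R_{t+1}$ | $QAQ\to Q$, $AQG\to A$, $QG{*}\to B$ |
| $\ge n+1$ | $ABQ^{t-n-1}$ | $BQ^{t-n}=R_{t+1}$ | $QAB\to B$, $ABQ\to Q$ (or $AB{*}\to Q$) |

Concatenating the three images proves the claim.

**Step 3: the signals do not meet early.** Put $g_t=n-|L_t|-|R_t|$. We show that $g_t>0$ for $5\le t\le n+m-2$. By definition, $|L_t|\le(t+4)/3$.

- If $t\le n-1$, then $|R_t|=n-t$, so $g_t\ge(2t-4)/3>0$.
- If $t=n$, then $|R_t|=2$, so $g_t\ge(2n-10)/3>0$, as $n\ge6$.
- If $n<t\le n+m-2$, then $|R_t|=t-n$. Using $n\ge2m-1$,
$$g_t\ge\frac{6n-4t-4}{3}\ge\frac{2n-4m+4}{3}>0 .$$

If $c_t=L_t(QA)^kR_t$, then $2k=g_t$. So $k\ge1$ in this range of $t$, and the claim applies at every step. By induction,
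$$c_t=L_t\,(QA)^{g_t/2}\,R_t\qquad(5\le t\le n+m-1).\tag{4}$$

**Step 4: the collision.** Let $t=n+m-1$, so that $R_t=BQ^{m-2}$.

If $n=2m-1$, then $t=3(m-1)+1$. Thus $L_t=Q^{m-2}BG$ and $g_t=0$. The configurations $c_t,c_{t+1},c_{t+2}$ are
$$Q^{m-2}\,BGB\,Q^{m-2},\qquad Q^{m-2}\,BAB\,Q^{m-2},\qquad Q^{m-1}\,G\,Q^{m-1}.$$
The first step uses $QBG\to B$ and $BGB\to A$. The second uses $QBA\to Q$ and $BAB\to G$.

If $n=2m$, then $t=3m-1$. Thus $L_t=Q^{m-2}BAA$ and $g_t=0$. The configurations $c_t,c_{t+1},c_{t+2}$ are
$$Q^{m-2}\,BAAB\,Q^{m-2},\qquad Q^{m-1}\,BB\,Q^{m-1},\qquad Q^{m-1}\,GG\,Q^{m-1}.$$
The first step uses $QBA\to Q$ and $BAA\to B$. The second uses $QBB\to G$.

In both cases the mirror images of these transitions are used as well, and $c_{n+m+1}$ is as stated.

**Step 5: tameness.** None of the configurations above contains $F$.

- The words $c_0,\dots,c_4$ begin with $GQ$, $BG$, $AA$, $GB$, $AG$, respectively. They end with $QQ$ or $GQ$.
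- For $5\le t\le n+m-2$, the word (4) has $g_t>0$. It begins with $BA$, $QB$ or $QQ$. It ends with $QQ$, $GQ$, $AG$, $QG$, $AB$ or $BQ$.
- Since $m\ge3$, the words of Step 4 begin with $QB$ or $QQ$ and end with $BQ$ or $QQ$.

No word begins with $QA$, $AB$ or $BQ$, and none ends with $AQ$, $BA$ or $QB$. So all are tame. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** Section 4 proves P(2), P(3) and P(4). Let $n\ge5$ and $m=\lceil n/2\rceil$. Then $3\le m<n$, so we may assume P($m$).

The sets
$$V_j=\{\,m+1-j,\ \ n-m+j\,\}\qquad(1\le j\le m)$$
form an $m$-layering of the line of length $n$. The layer $V_1$ consists of the middle cell if $n$ is odd, and of the two middle cells if $n$ is even.

By Proposition 4, all configurations up to time $n+m+1$ are tame. At that time $V_1$ is in state $G$ and every other cell is in state $Q$. Apply Lemma 3 from that time on. All cells enter $F$ for the first time exactly $T(m)$ steps later, which is time $T(n)$ by (1).

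Until they fire, the cells $1$ and $n$ copy cell $m$ of the line of length $m$, and the cells $2$ and $n-1$ copy cell $m-1$. So each end of the long line, read inwards, shows the same two states as the right end of the short line. By P($m$), the configurations of the long line are therefore tame before time $T(n)$. This proves P($n$), and hence synchronization for all $n\ge2$.

For the time bounds, put $E(n)=T(n)-3n$. Then $E(2)=-2$, $E(3)=-3$ and $E(4)=-1$. For $n\ge5$, equation (1) gives
$$E(n)-E(\lceil n/2\rceil)=\begin{cases}1&\text{if $n$ is even},\\ 3&\text{if $n$ is odd}.\end{cases}$$
Starting from $n\ge3$, the map $n\mapsto\lceil n/2\rceil$ reaches $\{3,4\}$ after $\lceil\log_2n\rceil-2$ steps. Hence $-3\le E(n)\le3\log_2n$ for all $n\ge2$. ∎

**Proof of Theorem 2.** We now know P($m$) for every $m\ge2$. By Lemma 3, it suffices to give an $m$-layering whose first layer is the general. In each case let $V_j$ be the set of cells at distance $j-1$ from the general.

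1. In a ring of $N$ cells there are $m=\lfloor N/2\rfloor+1$ layers. Every cell outside $V_m$ has a neighbour in the next layer. An edge inside a layer exists only when $N$ is odd, and it lies inside $V_m$.
2. In an array, every edge changes the distance from the corner by exactly one. Every cell except the opposite corner has a neighbour farther away. The opposite corner is the unique cell at the largest distance, $\sum_i(n_i-1)$.
3. In a torus with even sides, every edge again changes the distance by exactly one. Every cell except the antipode of the general has a neighbour farther away. The antipode is the unique cell at the largest distance, $\sum_i n_i/2$.

In all three cases, every cell other than the general has a neighbour in the preceding layer. So these partitions are layerings, and Lemma 3 gives the stated times. ∎

## 7. What remains open

Together with the three-state lower bounds [8, 2], Theorems 1 and 2 show that the least number of states of a solution is four or five, both for lines and for rings. We do not know which.

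The five-state minimal-time question also remains open. Theorem 1 shows that a negative answer must depend on the firing time, since five states can synchronize all lengths in about $3/2$ times the optimum. This dependence is visible in the left-border barrier of [4], which says that the half-line of a minimal-time solution is never eventually regular. The half-line of our solution is eventually regular: by Steps 1 and 2 of Section 5, it has the form $L_t(QA)^kGQQ\cdots$ at every time $t\ge5$.

Further background on the problem can be found in the surveys [3, 10].
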